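\documentclass{article}
\usepackage{amsmath,enumerate,amsfonts,amssymb}

\def\RR{{\mathbb R}}
\def\SS{{\mathbb S}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\bproof{\noindent{\bf Proof.\;}}
\def\eproof{\hfill$\square$\medskip}

\begin{document}
\title{A short proof of the $C^0$ estimate for a fully nonlinear Yamabe problem on locally conformally flat manifolds with umbilic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The solutions of the Yamabe problem on a closed manifold are the conformal metrics of constant scalar curvature. Schoen \cite{Schoen} showed that those of scalar curvature one form a compact set if the manifold is locally conformally flat and not conformal to the sphere. On manifolds with boundary one also prescribes the mean curvature. See Escobar \cite{Escobar} and, for compactness when the manifold is locally conformally flat and the boundary is umbilic, Han and Li \cite{HL}.

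Fully nonlinear versions of the problem go back to Viaclovsky \cite{V} and to Chang, Gursky and Yang \cite{CGY}. Closed locally conformally flat manifolds were treated by Guan and Wang \cite{GW} and by Li and Li \cite{LL05}. Manifolds with boundary were considered in \cite{LL06}, \cite{Chen}, \cite{JLL}, and then by Li and Nguyen \cite{LN}, who obtained a $C^0$ estimate with no concavity assumption on the equation and no sign condition on the mean curvature. The purpose of this paper is to give a short proof of their estimate.

Let $n\ge3$, $\Gamma_n=\{\lambda\in\RR^n:\lambda_i>0\text{ for all }i\}$ and $\Gamma_1=\{\lambda\in\RR^n:\sum\lambda_i>0\}$. We consider pairs $(f,\Gamma)$ such that
\begin{align}
&\Gamma\text{ is an open convex symmetric cone with vertex }0,\quad \Gamma_n\subset\Gamma\subset\Gamma_1,\label{cone}\\
&f\in C^\infty(\Gamma)\cap C^0(\bar\Gamma)\text{ is symmetric},\quad f=0\text{ on }\partial\Gamma,\label{smooth}\\
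&f>0\text{ and }\partial f/\partial\lambda_i>0\text{ in }\Gamma,\quad 1\le i\le n.\label{elliptic}
\end{align}
For the lower bound on solutions we also assume that
\begin{equation}
f\text{ is homogeneous of degree one.}\label{homog}
\end{equation}

Throughout, $(M^n,g)$ is a smooth compact connected Riemannian manifold whose boundary is non-empty, with components $N_1,\dots,N_m$. We write $A_g=\frac1{n-2}\big(Ric_g-\frac{R_g}{2(n-1)}g\big)$ for the Schouten tensor, $\lambda(A_g)$ for its eigenvalues with respect to $g$, and $h_g$ for the mean curvature of $\partial M$. The latter is normalized to be $1$ for the Euclidean unit ball; another normalization would only rescale the constant $\beta$ below. Given real numbers $c_1,\dots,c_m$, the problem is
\begin{equation}
\left\{\begin{array}{ll}
f(\lambda(A_{\hat g}))=1,\quad\lambda(A_{\hat g})\in\Gamma&\text{in }M,\\
h_{\hat g}=c_k&\text{on }N_k,\ 1\le k\le m,
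\end{array}\right.
\qquad \hat g=u^{\frac4{n-2}}g,\quad u>0.
\label{main}
\end{equation}
If we write $\hat g=w^{-2}g$ and let $\nu$ be the outer unit normal, then
\begin{equation}
w^2A_{\hat g}=w\nabla_g^2w-\tfrac12|\nabla w|_g^2\,g+w^2A_g,\qquad h_{\hat g}=w\,h_g-\partial_\nu w,
\label{change}
\end{equation}
and $\lambda(A_{\hat g})$ consists of the eigenvalues of $w^2A_{\hat g}$ with respect to $g$. Let $\lambda_1(M,g)$ be the first eigenvalue of $-\Delta_g+\frac{n-2}{4(n-1)}R_g$ under the boundary condition $\partial_\nu\varphi+\frac{n-2}2h_g\varphi=0$.

\begin{definition}[\cite{LN}]
$(M,g)$ is of $\Gamma$-positive type if some $C^2$ metric $\tilde g$ conformal to $g$ has $\lambda(A_{\tilde g})\in\Gamma$ in $M$ and $h_{\tilde g}\ge0$ on $\partial M$.
\end{definition}

\begin{theorem}[Li and Nguyen {\cite[Theorem 1]{LN}}]\label{MainThm}
Let $(f,\Gamma)$ satisfy \eqref{cone}--\eqref{homog}. Suppose that $(M,g)$ is locally conformally flat, has umbilic boundary, is of $\Gamma$-positive type, and is not conformally equivalent to the half-sphere $\SS^n_+$. Then, for each $\beta>0$, all solutions $u\in C^2(M)$ of \eqref{main} with $\max_k|c_k|\le\beta$ satisfy
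\[
\|u\|_{C^0(M)}+\|u^{-1}\|_{C^0(M)}\le C(n,(M,g),(f,\Gamma),\beta).
\]
\end{theorem}

We deduce Theorem \ref{MainThm} from the following upper bound and Harnack inequality.

\begin{theorem}\label{Harnack}
Let $(f,\Gamma)$ satisfy \eqref{cone}--\eqref{elliptic}. Suppose that $(M,g)$ is locally conformally flat, has umbilic boundary, has $\lambda_1(M,g)>0$, and is not conformally equivalent to $\SS^n_+$. Then, for each $\beta>0$, all solutions $u\in C^2(M)$ of \eqref{main} with $\min_kc_k\ge-\beta$ satisfy
\[
\max_Mu\le C\quad\text{and}\quad\max_Mu\le C\min_Mu,\qquad C=C(n,(M,g),(f,\Gamma),\beta).
\]
\end{theorem}

\begin{remark}
It is also assumed in \cite{LN} that $\sum_i\partial f/\partial\lambda_i\ge\delta>0$. We do not need this. The existence result \cite[Theorem 2]{LN} is derived there from Theorem \ref{MainThm} by derivative estimates and degree theory, and we do not revisit that derivation.
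\end{remark}

The proof in \cite{LN} is the only one we know of in this generality. It transfers the problem to a domain of $\SS^n$, and then gives one moving sphere argument in the interior and a second one, combined with blow-up, at the boundary. The second argument and the lower bound on $u$ both depend on the boundary gradient estimate of Li \cite{Li09}. That estimate in turn rests on Bernstein-type estimates (see \cite{JLL}) and on Liouville theorems for viscosity solutions of the degenerate equation $\lambda(A)\in\partial\Gamma$. The half-space Liouville theorem of \cite{LL06}, recently extended by Chu, Li and Li \cite{CLL}, is invoked as well.

We use none of these gradient estimates or classification theorems, no blow-up limit, and no lemma from \cite{LN}. Apart from textbook facts such as the Hopf maximum principle, our only input is the theorem of Schoen and Yau on developing maps (Theorem \ref{SY} below), which \cite{LN} also requires.

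The new point is an induction on scales. In half-space coordinates, write the unknown metric as $v^{-2}|dx|^2$. Call a point regular at scale $\ell$ if $v$ is at least a fixed multiple of $\ell$ there and the tangent plane of $v$ stays non-negative up to distance $\ell$ \emph{within the half-space}. Regularity at scale $\ell$ forces spheres in the half-space of radius at most $\frac34\ell$ to have large mean curvature. On the other hand, an inversion of radius $r$ sends the boundary spheres lying outside it to spheres of radius at most $r/2$. Hence spheres can be moved up to radius $\frac32\ell$ without a contact on the boundary, and this leads to regularity at scale $\frac43\ell$. Any given solution is regular at very small scales, so it is regular at a uniform scale. A two-sided bound for the normal derivative of $v$ near the boundary is neither obtained nor needed.

Several ingredients come from earlier work. The method of moving spheres descends from \cite{Alexandrov}, \cite{Serrin}, \cite{GNN}, and we use it in the form of \cite{LiZhu}, \cite{LiZhang}, \cite{LL05}, \cite{LL06}. Its combination with the developing map appears in \cite{Schoen} and \cite{LL05}. From \cite{LN} we take the passage to the double of $M$ (see also \cite{HL}, \cite{Chen}, \cite{JLL}), the idea of examining the mean curvature of an inverted boundary sphere at a contact point, and the maximum point argument that ends the proof. Proposition \ref{Cover} and Lemma \ref{Barrier} are variants of results in \cite[Sections 2 and 3]{LN}, with shorter proofs. The iteration that proves Proposition \ref{Regular} is a familiar point selection; compare \cite{PQS}.

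In Section \ref{CoverSec} we describe a covering of $M$ by a subset of $\SS^n$. Section \ref{EstSec} contains the induction on scales and the proofs of Theorems \ref{MainThm} and \ref{Harnack}.

\section{The developing image of a manifold with umbilic boundary}\label{CoverSec}

We rely on the following theorem of Schoen and Yau \cite[Theorems 4.5 and 4.7]{SY}. See also \cite{LUY} and \cite{CL} for the injectivity of the developing map in low dimensions.

\begin{thm}[\cite{SY}]\label{SY}
The universal cover of a smooth closed connected locally conformally flat manifold of dimension $n\ge3$ and positive scalar curvature is conformally diffeomorphic to $\SS^n\setminus\Lambda$, where $\Lambda$ is a closed, possibly empty, set of Hausdorff dimension at most $\frac{n-2}2$.
\end{thm}

We also use repeatedly the classical fact that a conformal map between domains of $\SS^n$, $n\ge3$, is the restriction of a M\"obius transformation.

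\begin{proposition}\label{Cover}
Let $(M,g)$ be as in Theorem \ref{Harnack}. There are a closed set $\Lambda\subset\SS^n$, a relatively closed $n$-dimensional submanifold with boundary $X\subset\SS^n\setminus\Lambda$, and a conformal covering map $\pi:X\to M$ with the following properties.
\begin{enumerate}[(i)]
\item Each boundary component of $X$ has the form $\partial D\setminus\Lambda$, where $D$ is an open round ball disjoint from $X$. These balls, which we call holes, are pairwise disjoint.
\item $X\cup D\ne\SS^n$ for every hole $D$.
\item If $\hat g$ is a continuous metric conformal to $g$ and $\pi^*\hat g=\omega^{-2}g_{\SS^n}$, then $\omega(x)\to0$ as $x\in X$ tends to $\Lambda$.
\end{enumerate}
\end{proposition}

\bproof Using a first eigenfunction as conformal factor, we arrange that $R_g>0$ and $h_g=0$. Umbilic hypersurfaces of $\RR^n$ are pieces of spheres or hyperplanes, so near $\partial M$ there are conformal charts onto relatively open subsets of $\{x_n\ge0\}$. Their transition maps are M\"obius and commute with reflection in $\{x_n=0\}$. The double $M_2$ of $M$ is therefore a smooth closed locally conformally flat manifold, with a conformal involution $\iota$ whose fixed point set is $\partial M$. In these charts $g=w^{-2}|dx|^2$ with $\partial_nw=0$ on $\{x_n=0\}$, so the doubled metric is $C^2$. A smooth conformal metric $C^2$-close to it has positive scalar curvature. Theorem \ref{SY} now gives a conformal universal covering $\pi:\SS^n\setminus\Lambda\to M_2$. Let $X$ be a component of $\pi^{-1}(M)$. It is a relatively closed submanifold with boundary, and it covers $M$.

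(i) Given a boundary point $p$ of $X$, lift $\iota$ to a map that fixes $p$. The lift is M\"obius, and near $p$ it is a reflection in one of the above charts. Hence it is the reflection in a round sphere $S$. Its fixed points project to fixed points of $\iota$, so $S\setminus\Lambda\subset\pi^{-1}(\partial M)$. Since $\Lambda$ is closed and has dimension less than $n-2$, the set $S\setminus\Lambda$ is connected and dense in $S$. It is open and closed in the hypersurface $\pi^{-1}(\partial M)$, so it is the boundary component of $X$ through $p$. The interior of $X$ is connected and misses $S$. Thus one of the two open balls bounded by $S$ misses $X$, and we call it $D$. If $D$ and $D'$ are holes, then by density $\partial D'\cap D=\partial D\cap D'=\emptyset$. So $D$ and $D'$ are equal or disjoint.

(ii) Otherwise $X$ is a closed ball and $\pi:X\to M$ is the universal covering. By Brouwer's theorem every deck transformation has a fixed point, and so is the identity. Then $M$ is conformally equivalent to $\SS^n_+$, which is excluded.

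(iii) As $M$ is compact, it is enough to prove this on $\SS^n\setminus\Lambda$ for the lift of one conformal metric on $M_2$. Let $p_j\to\Lambda$. Along a subsequence, $p_j=\gamma_j(q_j)$, where the $\gamma_j$ are distinct deck transformations and $q_j\to q\notin\Lambda$. Take a small round ball $B$ about $q$ whose translates are disjoint. The round balls $\gamma_j(B)$ then have radii tending to $0$. Since $\gamma_j:B\to\gamma_j(B)$ is an isometry of Poincar\'e metrics, $|d\gamma_j(q_j)|\to0$. Therefore $\omega(p_j)=|d\gamma_j(q_j)|\,\omega(q_j)\to0$.
\eproof

\section{$C^0$ estimates}\label{EstSec}

Until the proof of Theorem \ref{MainThm}, we keep the hypotheses of Theorem \ref{Harnack} and fix a solution $u$. We denote by $\hat g=\omega^{-2}g_{\SS^n}$ the lift of $u^{\frac4{n-2}}g$ to $X$, and we set $\omega=0$ outside $X$. By Proposition \ref{Cover}(iii), $\omega$ is upper semicontinuous on $\SS^n$, and in particular bounded.

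Choose a hole $D_0$ and identify $\SS^n$ with $\RR^n\cup\{\infty\}$ by a M\"obius map so that $D_0=\{x_n<0\}$. We write $x=(x',x_n)$, $\nabla'$ for the gradient in $x'$, $B_r(z)$ for open Euclidean balls, and
\[
H=\{x_n\ge0\},\qquad H_r(z)=H\cap\bar B_r(z)\quad\text{for }z\in H.
\]
Then $X\subset H\cup\{\infty\}$, and the other holes lie in $\{x_n>0\}$. On $X\cap\RR^n$ we have $\hat g=v^{-2}|dx|^2$ with $v(x)=\frac12(1+|x|^2)\,\omega(x)$, and by \eqref{change}
\begin{equation}
F(A[v])=1,\quad A[v]\in U,\qquad\text{where }A[v]=v\nabla^2v-\tfrac12|\nabla v|^2I.
\label{eq}
\end{equation}
Here $U$ is the set of symmetric matrices with eigenvalues in $\Gamma$, and $F(A)=f(\lambda(A))$. We recall that $U$ is open and convex, and that $F$ is $C^1$ on $U$ with $(\partial F/\partial A_{ij})$ positive definite; see \cite{CNS}. Moreover $\partial_nv$ equals one of the constants $c_k$ on all of $X\cap\partial H$, because this set lies in a single boundary component.

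The argument is phrased in terms of the affine functions
\[
T_x(z)=v(x)+\nabla v(x)\cdot(z-x).
\]
By \eqref{change}, the mean curvature of a ball $B_a(q)$ with respect to $\hat g$, at a point $x\in X\cap\partial B_a(q)$, is $T_x(q)/a$.

\begin{definition}
A point $x\in X\cap H$ is $\ell$-regular if
\[
v(x)\ge4\beta\ell\qquad\text{and}\qquad T_x\ge0\ \text{ on }H_\ell(x).
\]
\end{definition}

Dilating the coordinates replaces $v$ by $v(\ell\,\cdot)/\ell$. This preserves the above setting and turns $\ell$-regular points into $1$-regular points. The main estimate is the following.

\begin{proposition}\label{Regular}
There is a constant $R=R(n,f,\Gamma,\beta)\ge1$ such that a point $p\in H$ is $\ell$-regular whenever $H_{3R\ell}(p)\subset X$.
\end{proposition}

The proof has three parts. We first show that $v$ cannot be small on a large flat disc. We then show that spheres can be moved through a region of $1$-regular points. Finally we combine the two facts to improve the scale of regularity, and iterate.

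\subsection{A barrier argument}

\begin{lemma}\label{Barrier}
Let $G_s=\bar B_s(p)\cap\{x_n\ge p_n\}$ and let $v\in C^2(G_s)$ be a positive solution of \eqref{eq}. If $v\le V$ on $G_s\cap\{x_n=p_n\}$, then
\[
v\le C_0V\ \text{ on }G_{s/4}\qquad\text{and}\qquad s\le C_0V,
\]
where $C_0=C_0(n,f,\Gamma)$.
\end{lemma}

\bproof By translation and dilation we take $p=0$ and $s=1$. Put $\alpha=\frac{n-2}2$. Since $\Gamma\subset\Gamma_1$,
\[
\Delta(v^{-\alpha})=-\alpha\,v^{-\alpha-2}\,{\rm tr}\,A[v]<0.
\]
Comparison with a harmonic function gives
\[
v^{-\alpha}\ge V^{-\alpha}\big(|x+e_n|^{2-n}-2^{-\alpha}\big)\quad\text{on }\{x_n\ge0,\ |x+e_n|\le\sqrt2\}\subset G_1 .
\]
On $G_{1/4}$ we have $|x+e_n|\le\frac54<\sqrt2$, and so $v\le V_1:=C(n)V$ there.

Let $q=e_n/8$ and $b=64V_1$, and let $a$ be the maximum of $v-b|x-q|^2$ over $\bar B_{1/8}(q)\subset G_{1/4}$. This function is positive at $q$ and non-positive on $\partial B_{1/8}(q)$. Hence $0<a\le V_1$, and the maximum is attained at an interior point. At that point
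\[
A[v]\le A\big[a+b|x-q|^2\big]=2ab\,I\le128V_1^2\,I,
\]
so $F(128V_1^2I)\ge1$. As $F(tI)\to0$ when $t\to0$, this bounds $V_1$ from below.
\eproof

\subsection{Moving spheres}

\begin{lemma}\label{Moving}
Let $z\in H$ and $r>0$ satisfy
\begin{equation}
z_n=0\qquad\text{or}\qquad z_n\ge\max\{r,\tfrac23r^2\}.
\label{admissible}
\end{equation}
Suppose that $H_{r+r^2}(z)\subset X$ and that every point of $H_r(z)$ is $1$-regular. Then $T_x(z)\ge0$ for all $x\in H_r(z)$.
\end{lemma}

\bproof For $0<\mu\le r$ let $\sigma_\mu$ be the inversion in $\partial B_\mu(z)$. Define, for $x\in\RR^n$,
\[
v_\mu(x)=\frac{\mu^2(1+|y|^2)}{2|y-z|^2}\,\omega(y),\qquad y=\sigma_\mu(x),
\]
where the fraction is read as $\mu^2/2$ if $x=z$. This function is upper semicontinuous in $(\mu,x)$ and vanishes outside $\sigma_\mu(X)$. On $\sigma_\mu(X)\cap\RR^n$ we have $\sigma_\mu^*\hat g=v_\mu^{-2}|dx|^2$. So $v_\mu$ is a $C^2$ solution of \eqref{eq} there, and
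\begin{equation}
v_\mu(x)=\frac{|x-z|^2}{\mu^2}\,v(y)=\frac{|x-z|}{|y-z|}\,v(y)\qquad\text{if }x\ne z.
\label{kelvin}
\end{equation}
We will show that, for all $0<\mu\le r$,
\begin{equation}
v_\mu\le v\quad\text{on }H_\mu(z).
\label{compare}
\end{equation}
This suffices. Indeed, on $H\cap\partial B_\mu(z)$ the function $v-v_\mu$ vanishes, and by \eqref{kelvin} its outward radial derivative is $-2T_x(z)/\mu$. By \eqref{compare} this derivative is non-positive.

\medskip
\noindent\underline{Step 1:} \emph{\eqref{compare} holds for small $\mu$.} Choose $\epsilon\in(0,r)$ so that $T_x(z)>0$ for $x\in H_\epsilon(z)$. Then $v(x)/|x-z|$ decreases along rays from $z$ in $H_\epsilon(z)$. Let $x\in H_\mu(z)$ and $y=\sigma_\mu(x)$. If $|y-z|\le\epsilon$, then $v_\mu(x)\le v(x)$ by \eqref{kelvin}. Otherwise $v_\mu(x)\le C\mu^2$ with $C$ independent of $x$ and $\mu$, since $\omega$ is bounded. For small $\mu$ this is less than the minimum of $v$ on $H_r(z)$.

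\medskip
From now on, let $\mu\le r$ be the supremum of the numbers up to which \eqref{compare} holds. Inequality \eqref{compare} says that $\sigma_\mu^*\hat g\le\hat g$ on $X\setminus B_\mu(z)$, so by continuity it holds at $\mu$ itself. Suppose that $\mu<r$, and put
\[
\sigma=\sigma_\mu,\qquad\phi=v-v_\mu\ge0,\qquad Z=\{x\in H\cap B_\mu(z):\phi(x)=0\}\subset\sigma(X).
\]

\noindent\underline{Step 2:} \emph{If $D$ is a hole and $Z$ meets $\sigma(\partial D)$, then $D=D_0$ and $z_n=0$.} Suppose that $x\in Z\cap\sigma(\partial D)$, and that $D\ne D_0$ or $z_n>0$. By the hypotheses, the distance from $z$ to $D$ is at least $d:=\max\{r,\frac23r^2\}$. Also $\infty\notin D$. Hence $\sigma(D)$ is a ball $B_a(q)$ contained in $B_{\mu^2/d}(z)\setminus\{z\}$, which gives
\[
a\le\frac{\mu^2}{2d}\le\frac34 .
\]
This ball lies in $H$, because either $B_\mu(z)\subset H$ or $\sigma$ preserves $H\cup\{\infty\}$. The point $\xi=x+\frac43(q-x)$ belongs to $B_a(q)$, and $|\xi-x|\le1$. Since $x$ is $1$-regular,
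\begin{equation}
T_x(q)=\tfrac14v(x)+\tfrac34T_x(\xi)\ge\beta>\beta a .
\label{large}
\end{equation}

On the other hand, the unit vector $\nu=(x-q)/a$ points into $\sigma(X)\cap H_\mu(z)$ at $x$, so $\partial_\nu\phi(x)\ge0$. In the metric $\sigma^*\hat g$, the boundary of $\sigma(X)$ has mean curvature $c_k$ at $x$ for some $k$. The ball $B_a(q)$ lies on the other side, so it has mean curvature $-c_k$. Thus, at $x$,
\[
\frac{T_x(q)}a=\frac va-\partial_\nu v\le\frac{v_\mu}a-\partial_\nu v_\mu=-c_k\le\beta,
\]
which contradicts \eqref{large}.

\medskip
\noindent\underline{Step 3:} \emph{$Z$ is empty, and $\phi$ has negative outward radial derivative on $H\cap\partial B_\mu(z)$.} Subtract the equations for $v$ and $v_\mu$. Since $U$ is convex and
\[
A[v]-A[v_\mu]=v\nabla^2\phi+\phi\nabla^2v_\mu-\tfrac12\big(\nabla(v+v_\mu)\cdot\nabla\phi\big)I,
\]
we see that $\phi$ satisfies
\[
a_{ij}\partial_{ij}\phi+b_i\partial_i\phi+c\,\phi=0\quad\text{on }H_\mu(z)\cap\sigma(X),
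\]
with continuous coefficients and $(a_{ij})>0$. If $z_n=0$, then $\partial_nv$ and $\partial_nv_\mu$ equal the same constant on $\partial H$, and $\partial_n\phi=0$ there. In that case we extend $\phi$ evenly in $x_n$. Near each point of $\partial H\cap H_\mu(z)\cap\sigma(X)$, the extension is $C^2$ and satisfies a uniformly elliptic linear equation with bounded coefficients. For non-negative $C^2$ solutions of such equations, the strong maximum principle and the Hopf lemma hold whatever the sign of $c$; see \cite[Section 3.2]{GT}.

By Step 2, a point of $Z$ is either interior to $\sigma(X)$, or it lies on $\partial H$ and $z_n=0$. In both cases the strong maximum principle applies, so $Z$ is open in $H\cap B_\mu(z)$. It is also closed in this connected set, as $\phi$ is non-negative and lower semicontinuous. By Proposition \ref{Cover}(ii) there is a point $y\in(H\cup\{\infty\})\setminus X$. Then $\sigma(y)\in H\cap B_\mu(z)$ and $v_\mu(\sigma(y))=0$, so $\sigma(y)\notin Z$. Therefore $Z=\emptyset$.

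Since $\mu<r$, the set $\sigma(X)$ contains a neighborhood of $H\cap\partial B_\mu(z)$ in $H$. The Hopf lemma, applied to the even extension if $z_n=0$, gives the second assertion.

\medskip
\noindent\underline{Step 4:} \emph{Conclusion.} By the choice of $\mu$, there are $\mu_j\downarrow\mu$ and $x_j\in H_{\mu_j}(z)$ with $v_{\mu_j}(x_j)>v(x_j)$. We may assume that $x_j\to x$. By semicontinuity $\phi(x)\le0$, so $x\in\partial B_\mu(z)$ by Step 3. The function $v-v_{\mu_j}$ is negative at $x_j$ and zero on $\partial B_{\mu_j}(z)$. Its radial derivative is therefore positive somewhere on the radial segment between them. In the limit, the radial derivative of $\phi$ at $x$ is non-negative, contrary to Step 3. Hence $\mu=r$.
\eproof

\subsection{The proof of Proposition \ref{Regular}}

With $C_0$ as in Lemma \ref{Barrier}, set
\[
s=\max\{3,16\beta C_0\},\qquad L=8s^3,\qquad R=2L^2.
\]

\begin{lemma}\label{Improve}
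Let $p\in H$. If $H_{R\ell}(p)\subset X$ and all points of $H_{R\ell}(p)$ are $\ell$-regular, then $p$ is $\frac43\ell$-regular.
\end{lemma}

\bproof By dilation we take $\ell=1$. Fix $x\in H_s(p)$. If $z\in H_L(x)$ and $r=|z-x|$, then $H_{r+r^2}(z)\subset H_R(p)$. So Lemma \ref{Moving} gives
\begin{equation}
T_x(z)\ge0\quad\text{whenever }z\in H_L(x)\text{ and \eqref{admissible} holds with }r=|z-x|.
\label{centers}
\end{equation}
We claim that
\begin{equation}
T_x\ge0\quad\text{on }H_s(x)\cap\{z:z_n\le x_n+\tfrac43\}.
\label{slab}
\end{equation}

If $x_n\ge s^2$, every $z\in H_s(x)$ has $z_n\ge s^2-s\ge\frac23s^2\ge s$, and \eqref{centers} applies directly.

If $x_n<s^2$, then \eqref{centers} applies to the point $x+\frac32e_n$, and to all points of the disc in $\partial H$ with center $(x',0)$ and radius $L-s^2$. Being affine, $T_x$ is non-negative on the solid cone with this apex and this base. The horizontal sections of the cone at heights between $0$ and $x_n+\frac43$ have radius at least
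\[
(L-s^2)\,\frac{1/6}{x_n+3/2}\ge\frac{8s^3-s^2}{6s^2+9}\ge s .
\]
This proves \eqref{slab}.

Taking $x=p$ in \eqref{slab}, we find that $T_p\ge0$ on $H_{4/3}(p)$. Taking $z=x+s\theta$ with $\theta$ any horizontal unit vector, we find that $|\nabla'\ln v|\le1/s$ on $H_s(p)$. Hence $v\le3v(p)$ on the horizontal disc with center $p$ and radius $s$. Lemma \ref{Barrier} now yields $v(p)\ge s/(3C_0)\ge4\beta\cdot\frac43$.
\eproof

\noindent{\bf Proof of Proposition \ref{Regular}.} Suppose that $p_0=p$ is not $\ell$-regular, and put $\ell_j=(\frac34)^j\ell$, so that $\sum_{j\ge1}\ell_j=3\ell$. Applying Lemma \ref{Improve} repeatedly, we obtain points $p_j\in H_{R\ell_j}(p_{j-1})$ such that $p_j$ is not $\ell_j$-regular. The lemma applies at each stage because $H_{R\ell_j}(p_{j-1})\subset H_{3R\ell}(p)\subset X$. But $v$ is positive and $C^1$ on the compact set $H_{3R\ell}(p)$, so all points of this set are $\ell_j$-regular once $j$ is large. This is a contradiction.
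\eproof

\subsection{The proofs of Theorems \ref{MainThm} and \ref{Harnack}}

\noindent{\bf Proof of Theorem \ref{Harnack}.} Fix $p\in X$. If $p$ is a boundary point, choose $D_0$ and the coordinates so that $p=0$. Otherwise choose them in any way, and note that $p_n>0$. Pick $\delta>0$ with $H_{2\delta}(p)\subset X$, and with $2\delta\le p_n$ in the second case. None of these choices depends on $u$.

By Proposition \ref{Regular}, every point of $H_\delta(p)$ is $\ell$-regular for $\ell=\delta/(3R)$. Therefore
\begin{equation}
v\ge4\beta\ell,\qquad|\nabla'\ln v|\le\frac1\ell,\qquad\partial_n\ln v\ge-\frac1\ell\qquad\text{on }H_\delta(p).
\label{bounds}
\end{equation}
We claim that
\begin{equation}
C^{-1}v(p)\le v\le Cv(p)\quad\text{on }H_{\delta/4}(p),\qquad C=C(n,f,\Gamma,\beta).
\label{localHarnack}
\end{equation}
If $p$ is an interior point, then $x_n\ge\ell$ on $H_\delta(p)$. Regularity then gives $|\nabla\ln v|\le1/\ell$ there, and \eqref{localHarnack} follows. If $p=0$, we integrate \eqref{bounds} from $0$ to $(x',0)$ and then up to $x$, and obtain $v\ge e^{-6R}v(0)$ on $H_\delta(0)$. By \eqref{bounds} we also have $v\le e^{3R}v(0)$ on $H_\delta(0)\cap\partial H$, so the upper bound in \eqref{localHarnack} follows from Lemma \ref{Barrier}.

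Now $u\circ\pi$ is the product of $v^{-\frac{n-2}2}$ and a smooth positive function that does not depend on $u$. By \eqref{bounds} and \eqref{localHarnack}, each point of $M$ has a neighborhood on which $\sup u\le C$ and $\sup u\le C\inf u$, with the neighborhood and $C$ independent of $u$. Since $M$ is compact and connected, the theorem follows.
\eproof

\noindent{\bf Proof of Theorem \ref{MainThm}.} Replacing $g$ by a fixed conformal metric multiplies $u$ by a fixed positive function. Start with the metric $\tilde g$ in the definition of $\Gamma$-positive type. Multiply it by $(1-\epsilon\eta)^{-2}$, where $\eta$ is smooth, $\eta=0$ and $\partial_\nu\eta>0$ on $\partial M$, and $\epsilon>0$ is small. Then approximate the conformal factor in $C^2$ by a smooth one. In view of \eqref{change}, we may thus assume that
\[
\lambda(A_g)\in\Gamma\ \text{ in }M,\qquad h_g>0\ \text{ on }\partial M .
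\]
In particular $R_g>0$ and $\lambda_1(M,g)>0$, so Theorem \ref{Harnack} applies. It remains to bound $\max_Mu$ from below.

Let $w=u^{-\frac2{n-2}}$ attain its minimum at $\bar x$. If $\bar x$ is an interior point, then $\nabla w(\bar x)=0$ and $\nabla^2w(\bar x)\ge0$. By \eqref{change}, \eqref{elliptic} and \eqref{homog},
\[
1\ge w(\bar x)^2f(\lambda(A_g(\bar x))).
\]
If $\bar x\in N_k$, then $\partial_\nu w(\bar x)\le0$, and \eqref{change} gives
\[
\beta\ge c_k\ge w(\bar x)\,h_g(\bar x).
\]
In both cases $w(\bar x)\le C$, that is, $\max_Mu\ge1/C$. Together with Theorem \ref{Harnack}, this bounds $u$ from above and from below.
\eproof

\end{document}
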